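# A short proof of Chang's fixed point formula for loop group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chang's fixed point formula for Hamiltonian loop group spaces. The boundary divisors of Chang's compactification are $\mathbb P^1$-bundles, and each gives one linear relation among fixed point contributions. An elementary lemma on power series shows that these relations force all the required cancellations.

## 1. Introduction

Let $G$ be a compact, simple, simply connected Lie group with maximal torus $T$. Let $X$ be a Hamiltonian $LG$-manifold of level $k>0$, with moment map $\mu$ and prequantum line bundle $L$. Following Chang [C], assume:

- **(H1)** $\mu$ is proper.
- **(H2)** $\mu$ is transversal to $\mathfrak t^*\times\{k\}$.

Chang attaches to $X$ a compact $T$-orbifold $X_N$ and puts $Y=G\times_TX_N$. His main theorem says that the Riemann–Roch character of $Y$ records the Riemann–Roch numbers of the reduced spaces of $X$. It also computes this character at certain elements $\tau\in T$ of finite order, using only the closure of the interior $\tau$-fixed points. The difficulty is to cancel the other fixed points created by the compactification.

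**Previous proofs.** Chang classifies the boundary fixed points, computes their weights and curvatures, and cancels them as rational functions. These functions can have poles at $\tau$. To deal with the poles he introduces a second system of symplectic cuts, a comparison of "twin" spaces and a surgery formula.

The simplest published treatment I know is that of Alekseev, Meinrenken and Woodward [AMW]. They prove a related formula in terms of fixed points on $X/\Omega G$. Their proof uses symplectic cutting, the canonical bundle of a loop group space, and the non-abelian theorem that quantization commutes with reduction. Later approaches use twisted $K$-homology [M2], index theory on a non-compact transversal [LS, Lo], or norm-square localization [LM]. These works do not need (H2), and in that respect they are more general than [C] and this paper. To my knowledge they do not derive Chang's formulas on $Y$.

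**What is new.** We prove all three equalities of Chang's theorem under his hypotheses. The two fixed point formulas follow from a rank one symmetry (Lemma 3) and an algebraic lemma (Lemma 6). Their proof needs no description of the boundary fixed points, no cutting beyond the definition of $X_N$, no gluing formula and no form of "quantization commutes with reduction". We also show that the sums over liftings of $\tau$ in Chang's formulas can be dropped.

The results we quote are standard, and are stated where they are used. The main ones are the cross-section theorem, the normal form near a regular level of a moment map, and the fixed point and localization formulas for orbifolds.

The printed formulas of [C] leave some summation ranges unclear. We fix them in §2. In §7 we show by an example that the narrower ranges suggested by the text of [C] give false statements.

## 2. The statement

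### Notation

Let $l$ be the rank of $G$, $W$ the Weyl group, $\theta$ the highest root and $h^\vee$ the dual Coxeter number. Let $\rho$ be the half sum of the positive roots, and $D=\prod_{\alpha>0}(1-e^{-\alpha})$.

Let $H=T\times U(1)$ be the preimage of $T$ in the basic central extension $\widehat{LG}$, and let $\mathbf c$ be its central cocharacter. The simple coroots $\alpha_0^\vee=\mathbf c-\theta^\vee,\alpha_1^\vee,\dots,\alpha_l^\vee$ form a basis of the cocharacter lattice of $H$. Let $\Lambda_0,\dots,\Lambda_l$ be the dual basis, and $\hat\rho=\sum\Lambda_j=(\rho,h^\vee)$. The simple reflections $r_i$ act on $H$. On weights they are given by $r_i\lambda=\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i$, where $\alpha_0=-\theta$.

The characters $n_j=e^{\Lambda_j}$ are coordinates on $H$, and $r_in_j=n_j$ for $j\ne i$. For $J\subset\{0,\dots,l\}$ put
$$\delta_J=\prod_{j\in J}(n_j-1),\qquad T_J=\{s\in H:\ n_j(s)=1\text{ for all }j\notin J\}.$$
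Unless stated otherwise, $I$ and $J$ denote proper subsets. We write $i$ for $\{i\}$.

Let $C\subset\mathfrak h^*$ be the alcove of level $k$. Let $C_J$ be the face on which the $\alpha_j^\vee$, $j\in J$, vanish. Thus $C_0=C^{\rm aff}$ is the affine wall. The points of the open face $J$ have a compact connected stabilizer $K_J\subset\widehat{LG}$. It has maximal torus $H$ and Weyl group $W_J=\langle r_j:j\in J\rangle$. The group $[K_J,K_J]$ has maximal torus $T_J$ and fundamental weights $\Lambda_j$, $j\in J$.

We may assume that $X$ is connected. The cross-section and convexity theorems [MW] say the following.

- The set $U_J=\mu^{-1}\big(K_J\cdot(C\setminus\bigcup_{j\notin J}C_j)\big)$ is a finite-dimensional Hamiltonian $K_J$-manifold with moment map $\mu$.
- The set $\Pi=\mu(X)\cap C$ is a convex polytope, and $\mu$ has connected fibres.

Our sign convention is that a torus acting on $\mathbb C$ with weight $\lambda$ has moment map $-|z|^2\lambda$. At a fixed point, the weight on a prequantum bundle is the value of the moment map.

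Let $P^k_+$ be the set of weights in $C$. Fix $\lambda\in P_+^k$ and put $\tau=\exp\frac{\lambda+\rho}{k+h^\vee}$, where $\ker\exp$ is the coroot lattice. We use only two properties of $\tau$:
$$\tau\text{ is regular},\qquad u^{(k+h^\vee)\theta}=1\ \text{ for all }u\in W\tau. \tag{1}$$

### The orbifolds

For small $\epsilon\in\mathbb R^{l+1}$ put
$$P^\epsilon=\Big\{(x,z)\in X\times\mathbb C^{l+1}:\ \mu(x)=\sum_j(|z_j|^2+\epsilon_j)\Lambda_j\Big\}.$$
Let $P_I^\epsilon$ be the zero set of $z_I=(z_i)_{i\in I}$, and omit $\epsilon$ when it is $0$. The group $H\times H$ acts by
$$(u,s)\cdot(x,z)=\big(us\cdot x,\ (n_j(s)z_j)_j\big).$$
Quotients by $H$ always refer to the second factor.

**Lemma 1.** *If $\mu(x)$ lies in the open face $J$, then $[K_J,K_J]$ has finite stabilizer at $x$. For small $\epsilon$, the $P^\epsilon$ are equivariantly diffeomorphic compact manifolds. On them $H$ acts locally freely and each $z_I$ is transverse to $0$.*

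*Proof.* Suppose $\eta\in[\mathfrak k_J,\mathfrak k_J]$ fixes $x$. By Kostant's convexity theorem, every adjoint orbit of a compact semisimple group meets the sum of the root spaces. After moving $x$ by $K_J$, we may therefore assume that $\eta$ lies in that sum. Then $\eta$ annihilates both $\mathfrak t^*$ and the image of $d\mu_x$, so $\eta=0$ by (H2).

Hence the $[\mathfrak k_J,\mathfrak k_J]^*$-component of $\mu|_{U_J}$ is a submersion at $x$. So $Z=\mu^{-1}(\mathfrak h^*)$ is a manifold near $x$, on which the functions $\phi_j=\langle\mu,\alpha_j^\vee\rangle$, $j\in J$, have independent differentials. It follows that $0$ is a regular value of the proper map $(\phi_j-|z_j|^2)_{j=0}^l$ on $Z\times\mathbb C^{l+1}$. Its fibres are the $P^\epsilon$, and Ehresmann's theorem applies equivariantly.

The stabilizer in $H$ of $(x,z)\in P$ lies in $T_J$, so it is finite. Finally, $\mathbb C^I$ is tangent to $P^\epsilon$ wherever $z_I=0$. ∎

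These diffeomorphisms lift to $L$. They preserve $P_I$, which is the fixed set of $\{(\zeta,\zeta^{-1}):\zeta\in T_I\}$. Define
$$X_I=P_I/H,\qquad X_N=X_\emptyset,\qquad Y=G\times_TX_N .$$
The map $\mu$ descends to $\phi:X_N\to C$, which is a moment map for a closed but degenerate 2-form. The bundle $L$ descends too.

Let $N^\lambda$ be the line bundle on $X_N$ defined by the character $(u,s)\mapsto s^\lambda$. Put $N_j=N^{\Lambda_j}$ and $N_I=\bigotimes_{i\in I}N_i$. Then $z_j$ is a section of $N_j$ with zero set $X_j$.

If all $\epsilon_j>0$, then $P^\epsilon/H$ is a symplectic quotient of $U_\emptyset\times\mathbb C^{l+1}$. It is the symplectic cut of $U_\emptyset$ along a slightly smaller alcove, as in [GJS, §7]. This makes $X_N$ symplectic, and makes $X_I$ a symplectic suborbifold with normal bundle $\bigoplus_{i\in I}N_i$. We use compatible almost complex structures, which up to homotopy do not depend on $\epsilon$. Write $\mathrm{RR}(Y)$ for the equivariant Riemann–Roch character of $(Y,L)$.

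### Fixed point terms

Let $t\in T$ be regular. Its fixed points in $Y$ lie in the fibres $wX_N$, $w\in W$. On $wX_N$ it acts as $u=w^{-1}(t)$ acts on $X_N$. Its *liftings* there are the elements $g=(u,s)$, $s\in H$.

For any $u\in H$, a *sector of $X_I$ over $u$* is an element $g=(u,s)$ together with a component $F$ of $P_I^g/H$. There are finitely many sectors over $u$. We denote a sector simply by $F$.

Consider an alcove $\Delta=wC$ and a face $Q=wC_I$ of it. Put $Y_Q=G\times_TX_I$. The affine Weyl subgroup $W_Q^{\rm aff}$ fixing $Q$ has order $|W_I|$. For a sector $F$ of $X_I$ over $w^{-1}(t)$, regarded as lying in $wX_N$, put
$$\mathrm{FC}_Q(F)=\int_F\frac{\mathrm{Td}(F)\,\mathrm{Ch}(L\otimes N_I,g)}{\det_{\mathrm{nor}(F,Y_Q)}(1-g^{-1}e^{-\Omega})}. \tag{2}$$
Here $\Omega$ is $\sqrt{-1}/2\pi$ times the curvature. All integrals are orbifold integrals: they include the factor $1/|I_F|$, where $I_F$ is the generic isotropy group of $F$. The directions along $G/T$ contribute $D(u)$ to the denominator.

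The Kawasaki–Vergne fixed point formula ([V]; see also [M1, §3]) says that a Riemann–Roch character is the sum of such integrals over all sectors. In particular $\mathrm{RR}(Y)(t)=\sum_\Delta\sum_F\mathrm{FC}_\Delta(F)$.

Now take $t=\tau$. The closure of the interior $\tau$-fixed points in $wX_N$ is
$$V_\Delta=w\big(P^{(u,1)}/H\big).$$
Put $V_Q=V_\Delta\cap Y_Q$, so that $N_I=\Lambda^{\max}\mathrm{nor}(V_Q,V_\Delta)$ on $V_Q$. Define
$$\mathcal I(V_Q)=\sum_{\text{sectors }F\subset V_Q}\mathrm{FC}_Q(F).$$
This is Chang's term
$$\frac1{|I_{V_Q}|}\sum_{g\in\tau I_{V_Q}}\int_{V_Q}\frac{\mathrm{Td}(V_Q)\,\mathrm{Ch}\big(L\otimes\Lambda^{\max}\mathrm{nor}(V_Q,V_\Delta)\big)}{\det_{\mathrm{nor}(V_Q,Y_Q)}(1-g^{-1}e^{-\Omega})},$$
read in the usual orbifold sense, with each lifting contributing over its own fixed locus in $V_Q$. A component of that locus is a sector exactly when the denominator is invertible on it.

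Replace the forms in $\mathcal I(V_Q)$ by $T$-equivariant ones. This gives an analytic function of $\xi\in\mathfrak t$ near $0$. For small generic $\xi$, the localization formula [M1, §2] writes the integral over each sector as a sum over its $T$-fixed components $F$. The summands are the terms (2) for $t=\tau e^\xi$, with liftings depending continuously on $\xi$. Let
$$\mathcal R(t)=\sum_\Delta\sum_{Q\subset\Delta}\frac1{|W_Q^{\rm aff}|}\sum_{F\text{ over the affine wall of }\Delta}\mathrm{FC}_Q(F)$$
be the weighted sum of those localized terms that lie over the affine walls. Here and below, $\Delta$ runs over $WC$, and $Q$ runs over all faces of $\Delta$, including $\Delta$ itself.

Finally, the Riemann–Roch number of the possibly singular space $\mathcal M_a=\mu^{-1}(a)/(LG)_a$ is defined as usual by shifting [MS]. It is $0$ if $a\notin\Pi$. Otherwise it is the Riemann–Roch number of the orbifold $\mu^{-1}(b)/T$, with the bundle induced by $L\otimes\mathbb C_{-a}$, for generic $b\in\Pi$ near $a$. For a regular value $a$ this is the ordinary Riemann–Roch number of $\mathcal M_a$.

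**Theorem** (Chang's main theorem). *Assume* (H1) *and* (H2)*. Then*
$$\mathrm{RR}(Y)=\sum_{a\in P_+^k}\mathrm{RR}(\mathcal M_a,L_a)\,\chi_a, \tag{A}$$
$$\mathrm{RR}(Y)(\tau)=\sum_\Delta\Big(\mathcal I(V_\Delta)+\sum_{Q\subsetneq\Delta}\frac{\mathcal I(V_Q)}{|W_Q^{\rm aff}|}\Big), \tag{B}$$
$$\mathrm{RR}(Y)(\tau)=\Big(\sum_\Delta\ \sum_{\mu(F)\in\Delta^{\rm int}}\mathrm{FC}_\Delta(F)+\mathcal R\Big)(\tau). \tag{C}$$
*Here $\chi_a$ is the irreducible character with highest weight $a$. In* (C)*, $F$ runs over $T$-fixed components, and the bracket is analytic at $\tau$ although its terms may have poles.*

*Both* (B) *and* (C) *remain true if only the lifting $s=1$ is kept in the definition of $\mathcal I(V_Q)$.*

## 3. Two geometric identities

The idea is to insert an arbitrary function of $N_0,\dots,N_l$ into the fixed point formula.

Let $\mathcal A$ be the product, over all $s\in H$, of the rings of complex formal power series on $H$ at $s$. It contains the Laurent polynomials in the $n_j$, and the $r_i$ act on it. For $f\in\mathcal A$ and a sector $F$ of $X_I$ with $g=(u,s)$, put
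$$\langle F,f\rangle_I=u^{\hat\rho}\int_F\frac{\mathrm{Td}(F)\,\mathrm{Ch}(L\otimes N_I,g)}{\det_{\mathrm{nor}(F,X_I)}(1-g^{-1}e^{-\Omega})}\;f(N).$$
Here $f(N)$ is the series of $f$ at $s$, evaluated at $n_j=\mathrm{Ch}(N_j,g)=n_j(s)e^{c_1(N_j)}$. We extend the notation additively to unions of sectors, and drop the subscript when $I=\emptyset$.

**Lemma 2 (restriction).** *For a sector $F$ of $X_N$,*
$$\langle F,\delta_If\rangle=\langle F\cap X_I,f\rangle_I.$$
*This includes the case $I=\{0,\dots,l\}$, in which $X_I$ is empty.*

*Proof.* Impose the equations $z_i=0$ one at a time.

If $n_i(s)\ne1$, then $z_i$ vanishes on $F$, and $N_i$ is a summand of the normal bundle of $F$. Use $(n_i-1)/(1-n_i^{-1})=n_i$.

If $n_i(s)=1$, then $z_i$ is a transverse section of $N_i|_F$. Its zero set is Poincaré dual to $c=c_1(N_i)$ and has Todd class $\mathrm{Td}(F)(1-e^{-c})/c$. Use $e^c-1=e^c(1-e^{-c})$. ∎

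The normal bundle of $F\cap X_I$ in $F$ is thus a sum of bundles $N_i$, on which $(u,1)$ acts trivially. So for any component $F'$ of $F\cap X_I$,
$$F\subset P^{(u,1)}/H\iff F'\subset P^{(u,1)}/H. \tag{3}$$

**Lemma 3 (reflection).** *For each $i$ there is a diffeomorphism $\sigma_i$ of $P_i$ with $\sigma_i\circ(u,s)=(r_iu,r_is)\circ\sigma_i$. It preserves each $P_J$ with $i\in J$, and for every sector $F$ of $X_i$,*
$$\langle\sigma_iF,\,r_if\rangle_i=-\langle F,f\rangle_i.$$

*Proof.* The group $K=K_i$ has roots $\pm\alpha_i$, and the $n_j$ with $j\ne i$ extend to characters of $K$. Fix small $\epsilon_j>0$ for $j\neq i$. Then $K$ acts on $U_i\times\mathbb C^l$ with moment map
$$\Psi=\mu-\sum_{j\ne i}(|z_j|^2+\epsilon_j)\Lambda_j.$$
This map is proper over a neighbourhood of $0$, and $\Psi^{-1}(\epsilon_i\Lambda_i)=P_i^\epsilon$. The element $(u,s)$ acts as $us\in K$, followed by a rotation of $\mathbb C^l$ that commutes with $K$.

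The action of $K$ on $P_i$ is locally free, because over the open face $J$ its stabilizers lie in $[K_J,K_J]$. This is an open condition, so it also holds on $R=\Psi^{-1}(0)$.

We identify $P_i$ with $R$ and apply the normal form near a regular zero level [GLS]. It says that for small $\epsilon_i>0$ the reduced space at $\epsilon_i\Lambda_i$ is $R/H$, and that $\pi:R/H\to B=R/K$ is a symplectic fibration. The fibre is the coadjoint orbit $K/H=\mathbb P^1$ with its form reversed. Therefore, equivariantly,
$$TX_i=\pi^*TB\oplus\mathcal T,$$
where $\mathcal T$ is the line bundle defined by the character $(us)^{-\alpha_i}$.

Let $\sigma_i$ be the action of an element of $[K,K]$ representing $r_i$. It has the stated equivariance and does not change $z$. It preserves $L$ and $\pi^*TB$, carries $N^\lambda$ to $N^{r_i\lambda}$, and is antilinear on $\mathcal T$.

Put $y=\mathrm{Ch}(\mathcal T,g)$, and pull the integral $\langle\sigma_iF,r_if\rangle_i$ back to $F$. The factor $(r_if)(N)$ becomes $f(N)$. The result differs from $\langle F,f\rangle_i$ in just two ways.

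- Since $r_i\hat\rho=\hat\rho-\alpha_i$ and $r_i\Lambda_i=\Lambda_i-\alpha_i$, the factor $u^{\hat\rho}\,\mathrm{Ch}(N_i,g)$ is multiplied by $y$.
- The bundle $\mathcal T$ is replaced by its conjugate, which gives a factor $-y^{-1}$. If $\mathcal T$ is normal to $F$, this is the identity $\frac1{1-y}=\frac{-y^{-1}}{1-y^{-1}}$. If $\mathcal T$ is tangent to $F$, the Todd class is multiplied by $y^{-1}$ and the orientation is reversed.

The product of the two factors is $-1$. ∎

For regular $t\in T$, define a linear functional on $\mathcal A$ by
$$\mathcal D_t(f)=\frac1{t^\rho D(t)}\sum_{w\in W}\mathrm{sgn}(w)\sum_{F\text{ over }w^{-1}(t)}\langle F,f\rangle,$$
where $F$ runs over sectors of $X_N$. Since $e^\rho D$ is anti-invariant, Lemma 2 shows that the terms of $\mathcal D_t(\delta_I)$ are exactly the terms (2) with $Q\in WC_I$.

Write $\mathcal D=\mathcal D_\tau$. Let $\mathcal D^V$ be the part of $\mathcal D$ that comes from sectors contained in the $V_\Delta$. Put
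$$\Xi=\sum_I\frac{\delta_I}{|W_I|}.$$
The left side of (B) is $\mathcal D(1)$. By (3), the right side is $\mathcal D^V(\Xi)$.

**Lemma 4.** *Both $\mathcal D$ and $\mathcal D^V$ vanish on all elements*
$$\delta_{\{0,\dots,l\}}f\quad\text{and}\quad\delta_i(f-r_if)\qquad(f\in\mathcal A,\ 0\le i\le l). \tag{4}$$
*Moreover, $\mathcal D(\Xi)=\mathcal D(1)$.*

*Proof.* Lemma 2 handles the first kind of element.

For the second kind, use Lemmas 2 and 3. The map $\sigma_i$ is a bijection from the sectors of $X_i$ over $u$ to those over $r_iu$, and it carries $P_i^{(u,1)}$ to $P_i^{(r_iu,1)}$. If $i\ne0$, then $r_i$ permutes $W\tau$ and reverses $\mathrm{sgn}(w)$. This cancels the sign in Lemma 3.

If $i=0$, then $r_0u=r_\theta(u)\,\mathbf c(u^\theta)$, where $r_\theta\in W$ is the reflection in $\theta$. The central factor acts trivially on $P$ and on the $N_j$. It multiplies $u^{\hat\rho}\,\mathrm{Ch}(L,g)$ by $u^{(k+h^\vee)\theta}$, which equals $1$ by (1). So the same argument applies with $r_\theta$.

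It remains to show that $\mathcal D(\delta_I)=0$ for $I\ne\emptyset$. Choose $i\in I$. Let $\Theta(u)$ be the sum of $\langle F,\delta_{I\setminus i}\rangle_i$ over all sectors of $X_i$ over $u$. Lemma 3 gives $\Theta(r_iu)=-\Theta(u)$.

On the other hand, $r_iu=u\zeta$ with $\zeta\in T_i$. The element $(\zeta,\zeta^{-1})$ acts trivially on $P_i$, on $L$, and on $N_j$ for $j\ne i$. It also leaves $u^{\hat\rho}\,\mathrm{Ch}(N_i,g)$ unchanged. Hence $\Theta(r_iu)=\Theta(u)$, and $\Theta=0$. ∎

## 4. Two algebraic lemmas

For $f\in\mathcal A$ put
$$S_J(f)=\sum_{w\in W_J}w\Big(\frac{f|_{T_J}}{\delta_J}\Big).$$
At each point of $T_J$ this is a quotient of formal power series.

The next identity is classical, and a form of it is used in [M1] and [C]. We include the usual proof.

**Lemma 5.** *If $J\neq\emptyset$, then $S_J(\Xi)=0$.*

*Proof.* On $T_J$ we have $\Xi/\delta_J=\sum_{I\subset J}\big(|W_I|\,\delta_{J\setminus I}\big)^{-1}$. The cone spanned by the $\Lambda_j$, $j\in J\setminus I$, has stabilizer $W_I$. Hence
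$$S_J(\Xi)=\sum_\gamma\prod_{\lambda}\frac1{e^\lambda-1},$$
where $\gamma$ runs once over all cones of the Weyl fan of $[K_J,K_J]$, and $\lambda$ runs over the primitive generators of $\gamma$.

Expand each factor as $\sum_{m\ge1}e^{-m\lambda}$. The relatively open cones partition the weight lattice, so these series add up to $\Sigma=\sum_\nu e^{-\nu}$, summed over all weights $\nu$.

Let $p$ be the product of the $e^\lambda-1$ over all rays of the fan. Multiplication by $p$ turns each fraction and its expansion into the same Laurent polynomial. Thus $p\,S_J(\Xi)=p\,\Sigma$. This is $0$, because $e^\lambda\Sigma=\Sigma$. ∎

**Lemma 6.** *If $S_J(f)=0$ for every proper subset $J$, including $J=\emptyset$, then $f$ is a sum of elements* (4).

*Proof.* Let $\mathcal B$ be the span of the elements (4). Each $S_J$ vanishes on $\mathcal B$. Indeed, if $i\notin J$, then $\delta_i=0$ on $T_J$. If $i\in J$, then $\delta_i(f-r_if)/\delta_J$ is anti-invariant under $r_i$.

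We show by induction on $m$ that, modulo $\mathcal B$,
$$f=\sum_{|J|=m}\delta_Jf_J\qquad\text{with }f_J\in\mathcal A.$$
This is trivial for $m=0$. For $m=l+1$ it proves the lemma.

Suppose it holds for some $m\le l$. For $i\in J$ the factor $\delta_{J\setminus i}$ is $r_i$-invariant, so $\delta_J(f_J-r_if_J)\in\mathcal B$. By averaging we may therefore assume that each $f_J$ is $W_J$-invariant.

If $|J'|=|J|$ and $J'\ne J$, then $\delta_{J'}$ vanishes on $T_J$. Hence
$$0=S_J(f)=|W_J|\,f_J|_{T_J}.$$
So $f_J\in\sum_{j\notin J}\delta_j\mathcal A$, which gives the claim for $m+1$. ∎

## 5. The fixed point formulas

**Proof of (B).** Let $\mathbf e\in\mathcal A$ be the series $1$ at the identity of $H$, and $0$ at every other point. It is invariant under all the $r_i$. Therefore
$$S_J\big((1-\mathbf e)\Xi\big)=(1-\mathbf e)S_J(\Xi)=0.$$
For $J\neq\emptyset$ this is Lemma 5. For $J=\emptyset$ it holds because $T_\emptyset=\{1\}$.

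By Lemmas 6 and 4, both $\mathcal D$ and $\mathcal D^V$ vanish on $(1-\mathbf e)\Xi$. The sectors with $s=1$ are the components of the $V_\Delta$, so the two functionals agree on $\mathbf e\,\Xi$. Hence
$$\mathrm{RR}(Y)(\tau)=\mathcal D(1)=\mathcal D(\Xi)=\mathcal D(\mathbf e\,\Xi)=\mathcal D^V(\mathbf e\,\Xi)=\mathcal D^V(\Xi).$$
The last expression is the right side of (B). The one before it is the version with only $s=1$. ∎

**Proof of (C).** Localize either version of (B) at $t=\tau e^\xi$, with $\xi$ small and generic. The map $\phi$ is constant on each $T$-fixed component. The components over the open alcove give the first sum in (C), and those over the affine wall give $\mathcal R$. So it suffices to show that the terms over an open face $J$ cancel when $J\ne\emptyset$ and $0\notin J$.

Let $\mathcal F$ be the set of sectors over this face that arise from localizing the $\mathcal I(V_\Delta)$. By (3), the same sectors arise from the faces $Q=wC_I$ for each $I\subset J$, and none arise from other faces. By Lemma 2, their total contribution is $\mathcal E(\Xi)$, where $\mathcal E$ is the part of $\mathcal D_t$ coming from $\mathcal F$.

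For $i\in J$, the map $\sigma_i$ permutes $\mathcal F$ and replaces $w$ by $wr_i$. As in Lemma 4, it follows that $\mathcal E$ vanishes on all $\delta_i(f-r_if)$. Since $i\ne0$, this does not use the second condition in (1).

The elements $s$ occurring in $\mathcal F$ form a finite $W_J$-stable set. By the proof of Lemma 2, $n_j(s)\ne1$ exactly when $F\subset X_j$, that is, when $j\in J$. So $\delta_J$ is invertible at these points. Let $f\in\mathcal A$ equal $\Xi/\delta_J$ there and $0$ elsewhere, and let $\bar f$ be its $W_J$-average. Then
$$\mathcal E(\Xi)=\mathcal E(\delta_Jf)=\mathcal E(\delta_J\bar f).$$
By Lemma 5, $\bar f$ vanishes on $T_J$, so it lies in $\sum_{j\notin J}\delta_j\mathcal A$. The sectors in $\mathcal F$ do not meet $X_j$ for $j\notin J$. Lemma 2 now gives $\mathcal E(\delta_J\bar f)=0$.

Thus the bracket in (C) equals the equivariant extension of the right side of (B). It is therefore analytic at $\xi=0$, with value $\mathrm{RR}(Y)(\tau)$. ∎

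## 6. The multiplicities

Chang obtains (A) by quoting the abelian Guillemin–Sternberg conjecture. The 2-form prequantized by $L$ on $X_N$ is degenerate, so we include a proof. It uses the argument of Duistermaat, Guillemin, Meinrenken and Wu [DGMW]. We also use the fact that, on a compact connected symplectic orbifold, a torus moment map has connected fibres, and the local extrema of its components are global [LT].

**Lemma 7.** *Let $M$ be a compact connected Hamiltonian $S^1$-orbifold whose moment map $\psi$ attains $0$ as a regular value. Let $E$ be an equivariant line bundle whose weight $m_F$ on each fixed component $F$ satisfies $m_F\,\psi(F)\ge0$. Then*
$$\mathrm{RR}(M,E)^{S^1}=\mathrm{RR}(M_0,E_0),$$
*where $(M_0,E_0)$ is the reduction at $0$. This holds equivariantly for any commuting torus action.*

*Proof.* Fix an element of the commuting torus. The fixed point contributions are rational functions of a root of $q\in S^1$. A normal weight $d\neq0$ gives a factor that tends to $0$ as $q^d\to0$, and to $1$ as $q^d\to\infty$.

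If $\psi(F)>0$, then $F$ is not a local minimum, so it has a normal weight $d>0$. Since $m_F\ge0$, its contribution tends to $0$ as $q\to0$. Likewise, if $\psi(F)<0$, its contribution tends to $0$ as $q\to\infty$.

Let $M_+$ be the symplectic cut of $M$ along $\psi\ge0$. Its fixed components are $M_0$ and the $F$ with $\psi(F)>0$. Along $M_0$ the normal weight is $-1$ and the weight on $E$ is $0$. So the contribution of $M_0$ tends to $\mathrm{RR}(M_0,E_0)$ as $q\to0$, and to $0$ as $q\to\infty$.

Thus $\mathrm{RR}(M,E)-\mathrm{RR}(M_+,E)\to0$ as $q\to\infty$, while $\mathrm{RR}(M_+,E)\to\mathrm{RR}(M_0,E_0)$ as $q\to0$. Both are Laurent polynomials. Take constant terms. ∎

**Proof of (A).** The fixed point formula gives $\mathrm{RR}(Y)=\sum_ww\big(\mathrm{RR}(X_N,L)/D\big)$. Let $a$ be any weight of $T$, and put $E=L\otimes\mathbb C_{-a}$. By Weyl's character formula it suffices to show that $\mathrm{RR}(X_N,E)^T$ is $0$ for $a\notin\Pi$, and is $\mathrm{RR}(\mathcal M_a,L_a)$ for $a\in\Pi$.

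The orbifold $X_N$ is connected, and $\phi(X_N)=\Pi$. At a point fixed by $\xi\in\mathfrak t$, the weight of $\xi$ on $E$ is $\langle\phi-a,\xi\rangle$.

Suppose $a\notin\Pi$. Choose a generic integral $\xi$ with $\langle\phi-a,\xi\rangle>0$ everywhere. For the circle it generates, every fixed point contribution tends to $0$ as $q\to0$. So the invariant part is $0$.

Suppose $a\in\Pi$. The largest subtorus acting trivially on $X_N$ then acts trivially on $E$. Divide by it, and write the quotient as a product of circles $S_1\times\dots\times S_r$.

Take a generic $b\in\Pi$ near $a$. It lies in the open alcove, since the complement of the $X_j$ is dense. Take $\epsilon_j>0$ much smaller than the distance from $b$ to the walls. Let $\phi^\epsilon$ be the moment map of $P^\epsilon/H\cong X_N$, and put $\psi=\phi^\epsilon-b$. After moving $b$ slightly, $0$ is a regular value for each partial product $S_1\times\dots\times S_j$. Now reduce by the circles one at a time. The final quotient is $\mu^{-1}(b)/T$.

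It remains to check the sign condition of Lemma 7 at step $j$. A fixed point of $S_j$ comes from a point of $X_N$ whose stabilizer in $\mathrm{Lie}(S_1\times\dots\times S_j)$ is a line. Let $\xi$ span this line and have last coordinate $1$. At this point the weight is $\langle\phi-a,\xi\rangle$, and the moment map is $\langle\phi^\epsilon-b,\xi\rangle$.

By compactness, $\xi$ and the weight range over a finite set that does not depend on $\epsilon$ or $b$. Also $\phi^\epsilon-b\to\phi-a$ uniformly as $(\epsilon,b)\to(0,a)$. So for $(\epsilon,b)$ close to $(0,a)$, every nonzero weight has the same sign as the moment map. Lemma 7 therefore applies at each step. ∎

## 7. Comparison with the printed statement

Nothing in this section is used in the proof.

**The spaces.** Our $X_N$ is Chang's, with the toric variety of the alcove written as the weighted projective space $\mathbb C^{l+1}/\!\!/U(1)$. In these orbifold charts the normal weights along a face are fundamental weights, as in [C, §12].

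Chang's almost complex structure is semi-positive for the form at $\epsilon=0$. On the null spaces $\mathfrak k_J/\mathfrak h$ of that form, it is the opposite of the standard structure [C, Prop. 4.1]. The first-order term in $\epsilon$ restricts to these spaces as the reversed coadjoint orbit form. So for small equal $\epsilon_j>0$ our symplectic form tames his structure, and the two structures are homotopic.

**The formulas.** The sign $\oplus$ inside the Chern characters of [C] means $\otimes$, as the computation in his §12 shows. Terms whose denominator is not invertible are undefined and must be omitted.

Two summation ranges also need care. The introduction of [C] singles out the faces on the affine wall, although his Proposition 12.1 uses all faces. In the printed $\mathcal R$, the face $Q$ is not quantified. The following example settles both points.

Take $G=SU(3)$, $k=6$ and $\lambda=2\rho$. Then $\tau$ has the three cube roots of unity as eigenvalues. Let $M$ be the invariant smooth quadric in $\mathbb P(\mathbb C^2\oplus(\mathbb C^2)^*\oplus\mathbb C)$, with the standard action of $U(2)\subset SU(3)$. Prequantize it by $\mathcal O(1)\otimes\mathbb C_{3\Lambda_0+3\Lambda_2}$, and put $X=\widehat{LG}\times_{K_1}M$.

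The polytope $\Pi$ is the triangle with vertices
$$(\phi_0,\phi_1,\phi_2)=(3,0,3),\ (2,1,3),\ (3,1,2).$$
The fibre of $\mu$ over the first vertex is $S^3$, on which $SU(2)$ acts freely. So (H2) holds and $Y$ is a manifold. We have
$$\mathrm{RR}(Y)(\tau)=(\chi_{(0,3)}+\chi_{(1,3)}+\chi_{(1,2)})(\tau)=1.$$

*In* (B)*, the affine faces alone do not suffice.* Here $\Pi$ misses the affine wall. Let $Q=wC_1$ and $w^{-1}(\tau)=\mathrm{diag}(u_1,u_2,u_3)$. Then $V_Q$ is one point if $u_1=1$ or $u_2=1$, and is empty otherwise. Each of these four points contributes
$$\frac12\cdot\frac1{D(u)\,(1-u_1/u_2)}=\frac1{18}.$$
Omitting them would give $7/9$ in place of $1$.

*In $\mathcal R$, the smallest face through $\phi(F)$ alone does not suffice.* Rotate the example by a symmetry of the alcove, so that the vertices become $(0,3,3)$, $(1,3,2)$ and $(1,2,3)$. Again $\mathrm{RR}(Y)(\tau)=1$, and the smallest faces contribute $2/9$. The interior terms of (C) add up to
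$$\mathrm{RR}(Y)-\frac{\chi_{(3,4)}-\chi_{(4,3)}}{\chi_{(0,1)}-\chi_{(1,0)}},$$
whose value at $\tau$ is $1-3=-2$. Keeping only the smallest faces would give $-2+2/9$ in place of $1$.
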